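# Optimal congruences modulo powers of 2 for $k$-elongated plane partition diamonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sellers and Smoot proved that $8^\alpha\mid d_7(n)$ whenever $3n\equiv1\pmod{4^\alpha}$, and asked whether any other $d_k$ has a congruence family modulo powers of 2. We prove that such a family exists if and only if $k\equiv7$ or $15\pmod{24}$. The optimal modulus at every level is given by a base-4 digit formula. For $d_7$ we also prove an internal congruence modulo $2^{7\alpha+1}$, and we determine all congruences of the form $d_7(2^an+b)\equiv0\pmod{2^N}$.

## 1. Introduction

Put $f_j=\prod_{n\ge1}(1-q^{jn})$. For $k\ge0$, the $k$-elongated plane partition function of Andrews and Paule [1] is defined by
$$D_k(q)=\sum_{n\ge0}d_k(n)q^n=\frac{f_2^k}{f_1^{3k+1}}.$$
All $d_k(n)$ are positive, since $D_k=(f_2/f_1)^kf_1^{-2k-1}$.

### Previous results

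Confirming a conjecture of da Silva, Hirschhorn and Sellers [8], Sellers and Smoot [14] proved that
$$3n\equiv1\pmod{4^\alpha}\quad\Longrightarrow\quad d_7(n)\equiv0\pmod{8^\alpha}.\tag{1}$$
In [14, §6] they ask whether such families exist for other fixed $k$, and report a long unsuccessful search among the $k\equiv7\pmod 8$.

Baruah, Das and Talukdar [4] proved congruences to fixed moduli, such as $d_{32j+31}(8n+7)\equiv0\pmod{128}$. They also transfer congruences from one $k$ to another, but there $k$ changes as the modulus grows. Families modulo powers of 3, 5 and 7 are proved in [15, 3, 7]. To my knowledge, (1) is the only previously known family modulo arbitrary powers of 2 for a fixed $k$.

### New results

Let $v$ be the 2-adic valuation. For integers $a,b\ge0$ put
$$\mu_k(a,b)=\min\{v(d_k(n)):\ n\ge0,\ n\equiv b\pmod{2^a}\}.$$
Thus $2^{\mu_k(a,b)}$ is the optimal power of 2 on this progression. For an integer $b=\sum b_i4^i$ written in base 4, define
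$$\kappa(b)=\sum_i\kappa(b_i),\qquad \kappa(0)=0,\quad\kappa(1)=1,\quad\kappa(2)=\kappa(3)=3.$$

**Theorem A.** *Let $k=8m-1$ with $m\ge1$. Let $a\ge0$, and let $b$ be the least nonnegative solution of $3b\equiv m\pmod{2^a}$. Then*
$$\mu_k(a,b)=v(d_k(b))=\kappa(b).$$

Whenever $k=8m-1$, we write $\beta=\lfloor\log_4m\rfloor$, and $\lambda_\alpha$ denotes the least nonnegative solution of $3\lambda\equiv m\pmod{4^\alpha}$.

**Corollary B.** *Let $k=8m-1$, $\alpha>\beta$ and $3n\equiv m\pmod{4^\alpha}$. Then*
$$d_k(n)\equiv0\pmod{8^{\alpha-\beta}}\quad\text{if }k\equiv7\pmod{24},$$
$$d_k(n)\equiv0\pmod{2^{\alpha-\beta}}\quad\text{if }k\equiv15\pmod{24}.$$
*Moreover, if $k=24j-17$ and $j\ge1$ is a sum of distinct powers of 4, then the optimal modulus is exactly $8^\alpha$ for every $\alpha\ge1$.*

So (1) is optimal, and it is the first of infinitely many families modulo $8^\alpha$, namely those with $k=7,79,103,367,\dots$. Theorem A gives the following optimal moduli on $3n\equiv m\pmod{4^\alpha}$, for all $\alpha\ge1$.

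| $k$ | 7 | 15 | 31 | 39 | 55 | 79 |
|---|---|---|---|---|---|---|
| $m$ | 1 | 2 | 4 | 5 | 7 | 10 |
| modulus | $8^\alpha$ | $2^{\alpha+2}$ | $8^{\alpha-1}$ | $2^{\alpha+2}$ | $2^{3\alpha-2}$ | $8^\alpha$ |

Although the modulus in (1) cannot be increased, consecutive levels are related modulo a much higher power of 2.

**Theorem C.** *Let $k=8m-1\equiv7\pmod{24}$. There is $\rho\in\mathbb Z_2$ with $v(\rho)=3$, depending only on $k$, such that for $\alpha>\beta$ and $3n\equiv m\pmod{4^\alpha}$,*
$$d_k(4n-m)\equiv\rho\,d_k(n)\pmod{2^{\kappa(\lambda_\alpha)+4(\alpha-\beta)+1}}.$$
*In particular, for $\alpha\ge1$ and $3n\equiv1\pmod{4^\alpha}$,*
$$d_7(4n-1)\equiv\rho\,d_7(n)\pmod{2^{7\alpha+1}}.$$

To describe the other progressions, put $\mu_k^*(b)=\max_a\mu_k(a,b)$. If $n\equiv b\pmod{2^a}$, then $\mu_k(a,b)\le\mu_k^*(n)\le v(d_k(n))$. Hence
$$\mu_k(a,b)=\min\{\mu_k^*(n):\ n\ge 0,\ n\equiv b\pmod{2^a}\},$$
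so $\mu_k^*$ determines every congruence $d_k(2^an+b)\equiv0\pmod{2^N}$.

**Theorem D.**

(i) *If $k$ is even, then $\mu_k^*(b)=0$. If $k\equiv1\pmod4$, then $\mu_k^*(b)$ is $0$ for even $b$ and $v(3k+1)$ for odd $b$. If $k\equiv3\pmod8$, then $\mu_k^*(b)=0,1,1,2$ for $b\equiv0,1,2,3\pmod4$ respectively.*

(ii) *Let $k=8m-1$, $\nu=v(16m)$ and $3b\ne m$. Let $\alpha$ be maximal with $3b\equiv m\pmod{4^\alpha}$, and write $b=\lambda_\alpha+4^\alpha(e+4j)$ with $0\le e\le3$. In the cases listed below, the table gives $\mu_k^*(b)-\kappa(\lambda_\alpha)$. Two entries refer to $j\equiv0,1\pmod2$, four entries refer to $j\equiv0,1,2,3\pmod4$, and a dash marks a value of $e$ that cannot occur.*

| case | $e=0$ | $e=1$ | $e=2$ | $e=3$ |
|---|---|---|---|---|
| $k=7$, $\alpha=0$ | $0,3$ | $1,2,2,3$ | $2,4$ | – |
| $k\equiv7\ (24)$, $\alpha>\beta$ | $0,1,1,2$ | $1,3$ | – | $4,8$ |
| $k\equiv15\ (24)$, $\alpha>\beta$ | $0,2$ | – | $2,5$ | $3,4,4,5$ |
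| $k\equiv23\ (24)$, $\alpha\ge\beta+\nu$ | – | $1,\nu+2$ | $\nu+1,\nu+2,\nu+2,\nu+3$ | $\nu+2,\nu+4$ |

For each $k\equiv 7\pmod 8$ the table omits only finitely many $\alpha$, and for $k=7$ it omits none. For example, it gives
$$d_7\!\left(\frac{4^\alpha(24n+23)+1}{3}\right)\equiv0\pmod{2^{3\alpha+8}}\qquad(\alpha\ge1,\ n\ge0).$$

**Corollary E.** *Congruences $d_k(2^an+b)\equiv0\pmod{2^N}$ exist for arbitrarily large $N$ if and only if $k\equiv7$ or $15\pmod{24}$.*

*Remark.* The arXiv version of [4] lists $d_{16j+3}(16n+9)\equiv0\pmod4$, which conflicts with Theorem D(i). This appears to be a misprint, since $d_3(9)=384370$.

### Methods

Theorems A and C are proved from classical theta identities alone. The main tool is the modular equation of degree 4, in the form that underlies the Borweins' quartic iteration [6]. Comparing consecutive levels, as in Theorem C, goes back to Atkin and O'Brien [2]. Digit-dependent exponents occur for level 2 modular functions in [11]. Theorem D also uses a square-class argument adapted from Radu [13]. No proof requires machine computation.

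## 2. An explicit 4-dissection

The valuation of a power series is the least valuation of its coefficients. For a series $F$ with constant term 1, put $F^y=\sum_j\binom yj(F-1)^j$. If $y\in\mathbb Z_2$, the map $F\mapsto F^y$ preserves 2-integrality, and it preserves congruences between 2-integral series.

Let $\varphi=\varphi(q)=\sum_{n\in\mathbb Z}q^{n^2}$ and $\psi(q)=\sum_{n\ge0}q^{n(n+1)/2}$. We use the classical identities [5, Ch. 16, Entries 22, 24, 25]
$$\varphi(q)=\frac{f_2^5}{f_1^2f_4^2},\qquad\varphi(-q)=\frac{f_1^2}{f_2},\qquad\psi(q^2)=\frac{f_4^2}{f_2},$$
$$\varphi(\pm q)=\varphi(q^4)\pm2q\psi(q^8),\qquad\varphi(q)^4-\varphi(-q)^4=16q\psi(q^2)^4.$$
Define
$$\zeta=\frac{\psi(q^2)^4}{\varphi(q)^4},\qquad z=q\zeta,\qquad u=q\,\frac{\psi(q^8)}{\varphi(q^4)}=q\,\zeta(q^4)^{1/4}\in q\mathbb Z[[q^4]].$$
Then $1-16z=(\varphi(-q)/\varphi(q))^4=\bigl((1-2u)/(1+2u)\bigr)^4$. Therefore
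$$\varphi=\varphi(q^4)(1+2u),\qquad z=\frac{u(1+4u^2)}{(1+2u)^4},\qquad z(q^4)=u^4.\tag{2}$$

Put $w=-2k-1$ and $\xi=(k+1)/24$. The product formulas give $\zeta\,(1-16z)=(f_1f_4/f_2^2)^{24}$. Replacing $q$ by $-q$ sends $f_1$ to $f_2^3/(f_1f_4)$. Hence
$$D_k(-q)=\frac{(f_1f_4)^{3k+1}}{f_2^{8k+3}}=\varphi^w\zeta^{-\xi}(1-16z)^{-\xi}.\tag{3}$$

For a sequence $x=(x_j)_{j\ge0}$ put
$$\Phi(r,x)=\varphi^w\zeta^r\sum_{j\ge0}x_jz^j=\psi(q^2)^{4r}\varphi^{w-4r}\sum_{j\ge0}x_jz^j.\tag{4}$$
Define $c(N,y)$ by
$$\sum_{N\ge0}c(N,y)s^N=(1+s^2)^y(1+s)^{w-4y},$$
with $c(N,y)=0$ for $N<0$. If $y\in\mathbb Z_2$, then $c(N,y)\in\mathbb Z_2$. For $0\le e\le3$ let $S_e\bigl(\sum a_nq^n\bigr)=\sum a_{4n+e}q^n$.

**Lemma 1.** *We have $S_e\Phi(r,x)=\Phi\bigl(\tfrac{r+e}4,(B_{4i+e})_{i\ge0}\bigr)$, where*
$$B_N=\sum_{j=0}^N2^{N-j}c(N-j,r+j)\,x_j.\tag{5}$$

*Proof.* By (2), $\zeta=\zeta(q^4)^{1/4}(1+4u^2)(1+2u)^{-4}$. So
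$$\begin{aligned}\Phi(r,x)&=\varphi(q^4)^w\zeta(q^4)^{r/4}\sum_jx_ju^j(1+4u^2)^{r+j}(1+2u)^{w-4(r+j)}\\&=\varphi(q^4)^w\zeta(q^4)^{r/4}\sum_NB_Nu^N.\end{aligned}$$
The exponents of $q$ congruent to $e$ modulo 4 come exactly from the terms $u^{4i+e}=q^e\zeta(q^4)^{e/4}z(q^4)^i$. ∎

Call $x$ *admissible* if $x_0=1$ and $v(x_j)\ge4j-1$ for all $j\ge1$. If $x$ is admissible and $r\in\mathbb Z_2$, the term of (5) with index $j\ge1$ has valuation at least $N+3j-1$. Thus
$$B_N\equiv2^Nc(N,r)\pmod{2^{N+2}},\qquad\text{and in particular } v(B_N)\ge N.\tag{6}$$

**Lemma 2.** *Let $k=8m-1$, so that $w=1-16m$. For $y\in\mathbb Z_2$ and $N\ge0$,*
$$c(N,y)\equiv\binom{-8m-y}{\lfloor N/2\rfloor}\pmod4.$$
*If $y$ is even, this holds modulo 8.*

*Proof.* Write $(1+s)^{w-4y}=(1+s)\bigl((1+s)^4\bigr)^{-4m-y}$ and use $(1+s)^4\equiv(1+s^2)^2\pmod4$. The generating function of $c(N,y)$ becomes $(1+s)(1+s^2)^{-8m-y}$. For even $y$, use $(1+s)^8\equiv(1+s^2)^4\pmod8$ instead. ∎

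In particular, $c(0,r)\equiv c(1,r)\equiv1$ and $c(2,r)\equiv c(3,r)\equiv-r\pmod4$. So for $k=8m-1$, $r\in\mathbb Z_2$ and admissible $x$, (6) gives
$$B_0=1,\quad v(B_1)=1,\qquad\text{and}\qquad v(B_2)=2+v(r),\quad v(B_3)=3+v(r)\quad\text{if }v(r)\le1.\tag{7}$$

**Lemma 3.** *Let $G=E\varphi^W(1+Y)$, where $E\in1+q^2\mathbb Z_2[[q^2]]$, $W\in\mathbb Z_2$ and $Y\in q\mathbb Z_2[[q]]$.*

(a) *If $v(Y)>v(2W)$, then the even and odd parts of $G$ have valuations $0$ and $v(2W)$. These are attained at $q^0$ and $q^1$.*

(b) *Suppose that $W$ is odd, $E=\psi(q^2)^y$ with $v(y)=1$, and $v(Y)\ge3$. Then the parts of $G$ with exponents $\equiv0,1,2,3\pmod4$ have valuations $0,1,1,2$.*

*Proof.* In both cases $v(Y)$ exceeds all the asserted valuations, so we may take $Y=0$. By (2), $\varphi^W$ is $(1+2u)^W$ times a unit of $\mathbb Z_2[[q^4]]$. That unit does not affect the assertions, so we may take $G=E(1+2u)^W$.

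(a) The even unit $E$ may also be dropped. The constant term is 1. For odd $N$, the number $2^N\binom WN=2^N\frac WN\binom{W-1}{N-1}$ is divisible by $2W$, and for $N=1$ it equals $2W$.

(b) The series $E$ is the square of $\psi(q^2)^{y/2}=1+\frac y2q^2+\cdots\in\mathbb Z_2[[q^2]]$. Hence $E=E_0+2q^2E_1$, where $E_0,E_1$ are units of $\mathbb Z_2[[q^4]]$. Modulo 8, the four parts of $G$ are
$$E_0,\qquad2WuE_0,\qquad2q^2E_1+4\tbinom W2u^2E_0,\qquad4Wuq^2E_1.$$
These have valuations $0,1,1,2$. ∎

## 3. Proofs of Theorem A and Corollary B

Let $k=8m-1$. Then $\xi=m/3\in\mathbb Z_2$ has an expansion $\xi=\sum_{i\ge0}e_i4^i$ with $0\le e_i\le3$, and $\lambda_\alpha=\sum_{i<\alpha}e_i4^i$. Put
$$r_\alpha=\frac{\lambda_\alpha-\xi}{4^\alpha}\in\mathbb Z_2.$$
Then $r_{\alpha+1}=(r_\alpha+e_\alpha)/4$, so $r_\alpha\equiv-e_\alpha\pmod4$. Define
$$G_\alpha=\sum_{n\ge0}(-1)^{4^\alpha n+\lambda_\alpha}d_k(4^\alpha n+\lambda_\alpha)q^n.$$
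Thus $G_0=D_k(-q)$ and $G_{\alpha+1}=S_{e_\alpha}G_\alpha$.

**Proposition 4.** *For every $\alpha\ge0$ we have $v(G_\alpha(0))=\kappa(\lambda_\alpha)$ and*
$$G_\alpha=G_\alpha(0)\,\Phi(r_\alpha,x^{(\alpha)})$$
*with $x^{(\alpha)}$ admissible. If $e_\alpha\ne2$, then $v(x_i^{(\alpha+1)})\ge4i$ for all $i$.*

*Proof.* For $\alpha=0$ use (3), with $x_j^{(0)}=\binom{-\xi}j(-16)^j$.

Assume the first assertion for $\alpha$, and apply Lemma 1 with $r=r_\alpha$, $x=x^{(\alpha)}$ and $e=e_\alpha$. Since $r\equiv-e\pmod4$, we have $v(r)=1$ if $e=2$, and $v(r)=0$ if $e=3$. So (7) gives $v(B_e)=\kappa(e)$ for all four digits.

Now $G_{\alpha+1}(0)=G_\alpha(0)B_e$ has valuation $\kappa(\lambda_\alpha)+\kappa(e)=\kappa(\lambda_{\alpha+1})$. Also $x_i^{(\alpha+1)}=B_{4i+e}/B_e$ has valuation at least $4i+e-\kappa(e)$, by (6). This bound is $4i-1$ if $e=2$, and $4i$ otherwise. ∎

*Proof of Theorem A.* If $a=2\alpha$, then $b=\lambda_\alpha$. The claim follows because $\Phi(r_\alpha,x^{(\alpha)})\in1+q\mathbb Z_2[[q]]$.

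If $a=2\alpha+1$, then $b=\lambda_\alpha+4^\alpha\epsilon$ with $\epsilon\in\{0,1\}$, and $\kappa(b)=\kappa(\lambda_\alpha)+\epsilon$. The progression corresponds to the exponents $\equiv\epsilon\pmod2$ in $G_\alpha$. By (4), Lemma 3(a) applies to $\Phi(r_\alpha,x^{(\alpha)})$ with $W=w-4r_\alpha$ odd and $v(Y)\ge3$. This gives the claim. ∎

*Proof of Corollary B.* The number $3r_\alpha$ is an integer congruent to $-m$ modulo 3. For $\alpha>\beta$ we have $-\frac13<r_\alpha<1$. Since $e_\alpha=4r_{\alpha+1}-r_\alpha$, it follows that for $\alpha>\beta$,
$$(r_\alpha,e_\alpha)=\begin{cases}(2/3,\,2)&\text{if }k\equiv7\pmod{24},\\(1/3,\,1)&\text{if }k\equiv15\pmod{24},\\(0,\,0)&\text{if }k\equiv23\pmod{24}.\end{cases}\tag{8}$$
Also $r_\beta<\frac23$, because $m\ge4^\beta$. So $e_\beta>4r_{\beta+1}-\frac23$. This gives $e_\beta=3$ in the first case and $e_\beta\ge1$ in the second. Theorem A now yields the two congruences.

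If $k=24j-17$, then $\xi=j-\frac23=j+\sum_{i\ge0}2\cdot4^i$. When $j$ is a sum of distinct powers of 4, every digit of $\xi$ is 2 or 3. Hence $\kappa(\lambda_\alpha)=3\alpha$. ∎

## 4. Proof of Theorem C

Let $k\equiv7\pmod{24}$ and $\alpha>\beta$. By (8) and Lemma 1,
$$Tx^{(\alpha)}=\rho_\alpha x^{(\alpha+1)},\qquad\text{where}\quad T_{ij}=2^{4i+2-j}c\bigl(4i+2-j,\tfrac23+j\bigr)\quad(i,j\ge0).$$
Here $\rho_\alpha=(Tx^{(\alpha)})_0=G_{\alpha+1}(0)/G_\alpha(0)$ has valuation 3. Each row of $T$ has finitely many nonzero entries, and $v(T_{ij})\ge4i+2-j$.

**Step 1: sharper bounds for four entries.** Put $g=-8m-\frac23$, so that $g\equiv2\pmod8$. Then
$$v\tbinom g3\ge3,\qquad v\tbinom{g-1}2\ge2,\qquad v\tbinom g5\ge2,\qquad v\tbinom{g-1}4\ge1.\tag{9}$$
By Lemma 2, these give respectively
$$v(T_{10})\ge9,\qquad v(T_{11})\ge7,\qquad v(T_{20})\ge12,\qquad v(T_{21})\ge10.$$
Since $x^{(\alpha)}$ is admissible, every term of $(Tx^{(\alpha)})_1$ has valuation at least 9, and every term of $(Tx^{(\alpha)})_2$ has valuation at least 12. Hence
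$$v(x_1^{(\alpha+1)})\ge6,\qquad v(x_2^{(\alpha+1)})\ge9.\tag{10}$$

**Step 2: contraction.** Put $\delta^{(\alpha)}=x^{(\alpha+1)}-x^{(\alpha)}$ and $R_{ij}=T_{ij}-x_i^{(\alpha+1)}T_{0j}$. Then $Rx^{(\alpha)}=0$ and $Rx^{(\alpha+1)}=\rho_{\alpha+1}\delta^{(\alpha+1)}$. As $\delta_0^{(\alpha)}=0$, we get
$$\rho_{\alpha+1}\delta_i^{(\alpha+1)}=\sum_{j\ge1}R_{ij}\delta_j^{(\alpha)}.\tag{11}$$
Admissibility gives $v(R_{ij})\ge4i+1-j$ for $i\ge1$. Step 1 gives in addition
$$v(R_{1j})\ge6-j,\qquad v(R_{11})\ge7,\qquad v(R_{21})\ge10.$$

Set $\omega_1=0$, and $\omega_j=j+1$ for $j\ge2$. We claim that
$$v(R_{ij})+\omega_j\ge\omega_i+7\qquad(i,j\ge1).\tag{12}$$
There are four cases.

- For $i=1$, the left side is at least 7.
- For $i,j\ge2$, it is at least $4i+2\ge i+8$.
- For $(i,j)=(2,1)$, it is at least 10.
- For $i\ge3$ and $j=1$, it is at least $4i\ge i+8$.

Next we show that
$$v(\delta_j^{(\alpha)})\ge\omega_j+4(\alpha-\beta)\qquad(j\ge1,\ \alpha>\beta).\tag{13}$$
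First take $\alpha=\beta+1$. For $j\ge2$, admissibility suffices, since $4j-1\ge j+5$. For $j=1$, Proposition 4 and $e_\beta=3$ give $v(x_1^{(\beta+1)})\ge4$, while (10) gives $v(x_1^{(\beta+2)})\ge6$. The inductive step follows from (11), (12) and $v(\rho_{\alpha+1})=3$.

**Step 3: conclusion.** By (13), the difference
$$\rho_{\alpha+1}-\rho_\alpha=T_{01}\delta_1^{(\alpha)}+T_{02}\delta_2^{(\alpha)}$$
has valuation at least $4(\alpha-\beta)+1$. So $\rho=\lim\rho_\alpha$ exists, $v(\rho)=3$, and $v(\rho_\alpha-\rho)\ge4(\alpha-\beta)+1$. Therefore
$$G_{\alpha+1}-\rho G_\alpha=G_\alpha(0)\,\Phi\bigl(\tfrac23,\ \rho_\alpha\delta^{(\alpha)}+(\rho_\alpha-\rho)x^{(\alpha)}\bigr)$$
has valuation at least $\kappa(\lambda_\alpha)+4(\alpha-\beta)+1$.

Since $\alpha\ge1$, all the signs in the definitions of $G_\alpha$ and $G_{\alpha+1}$ equal $(-1)^{e_0}$. Finally, $r_{\alpha+1}=r_\alpha$ gives $\lambda_{\alpha+1}=4\lambda_\alpha-m$. Comparing coefficients proves the theorem. For $k=7$ we have $\beta=0$ and $\kappa(\lambda_\alpha)=3\alpha$. ∎

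## 5. Refining a progression

In this section $k\ge0$ is arbitrary. We use two standard facts.

**(F1)** [12, Theorems 1.64 and 1.65]. Suppose that $K=\frac12\sum_{\delta\mid N}s_\delta$ is an integer, and that 24 divides both $\sum\delta s_\delta$ and $\sum(N/\delta)s_\delta$. Then $\prod_{\delta\mid N}\eta(\delta\tau)^{s_\delta}$ transforms with weight $K$ and a real Dirichlet character on $\Gamma_0(N)$. Its order at a cusp with denominator $d\mid N$ is a positive multiple of $\sum\gcd(d,\delta)^2s_\delta/\delta$.

**(F2)** [10, §12.3]; see also [9, VII.3]. For $K\ge2$, the diamond operators $F\mapsto F|_K\gamma$, with $\gamma\in\Gamma_0(N)$, preserve the set of forms in $S_K(\Gamma_1(N))$ that have integer Fourier coefficients at infinity.

Applying (F2) to $\gamma$ and $\gamma^{-1}$ shows that $v(F|_K\gamma)=v(F)$ for such forms.

**Lemma 5.** *Suppose that $24b\ne k+1$, and put $h=v(24b-k-1)$. Then $\mu_k(a,b)=\mu_k(h,b)$ for all $a\ge h$. Consequently $\mu_k^*(b)=\mu_k(h,b)$.*

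*Proof.* Put $M=24\cdot2^a$, $N_0=576M$ and $N_1=N_0M^2$. With $q=\exp(2\pi i\tau)$, let
$$F=\frac{\eta(48\tau)^k}{\eta(24\tau)^{3k+1}}=\sum_{n\ge0}d_k(n)q^{24n-k-1},\qquad H=F\cdot\eta(24M\tau)^L.$$
By (F1), for large odd $L$ the function $H$ is a cusp form of integer weight $K\ge2$ on $\Gamma_0(N_0)$, with a real character $\chi$.

Let $F_t$ and $H_t$ be the parts of $F$ and $H$ with exponents $\equiv t\pmod M$. The factor $\eta(24M\tau)^L$ is an integral series in $q^M$ with leading coefficient 1. Hence $H_t=F_t\,\eta(24M\tau)^L$ and $v(H_t)=v(F_t)$. Moreover,
$$H_t(\tau)=\frac1M\sum_{j\bmod M}\exp(-2\pi ijt/M)\,H(\tau+j/M).$$

Let $\gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Gamma_0(N_1)$. The matrix
$$\begin{pmatrix}1&\frac jM\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-\frac{jD^2}M\\0&1\end{pmatrix}=\begin{pmatrix}A+\frac{jC}M&B-\frac{jBCD}M-\frac{j^2CD^2}{M^2}\\C&D-\frac{jCD^2}M\end{pmatrix}$$
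lies in $\Gamma_0(N_0)$, and its lower right entry is congruent to $D$ modulo $N_0$. Thus
$$H(\tau+j/M)|_K\gamma=\chi(D)H(\tau+jD^2/M).$$
Summing over $j$ and using $AD\equiv1\pmod M$ gives $H_t|_K\gamma=\chi(D)H_{A^2t}$. In particular $H_t\in S_K(\Gamma_1(N_1))$. Every $A$ coprime to 6 occurs in some such $\gamma$, so (F2) gives
$$v(F_t)=v(F_{A^2t})\qquad\text{whenever }\gcd(A,6)=1.$$

Now let $b'\ge0$ with $b'\equiv b\pmod{2^h}$. Put $t=24b-k-1$ and $t'=24b'-k-1$. Then $t'/t\in1+8\mathbb Z_2$ is the square of a 2-adic unit, and $t'\equiv t\pmod3$. So $t'\equiv A^2t\pmod M$ for some $A$ coprime to 6. Therefore
$$\mu_k(a,b')=v(F_{t'})=v(F_t)=\mu_k(a,b).$$
Taking the minimum over $b'$ proves the lemma. ∎

## 6. Proofs of Theorem D and Corollary E

*Proof of Theorem D(i).* Here Lemma 5 applies with $h=v(k+1)\le2$.

If $k$ is even, then $h=0$, and $\mu_k(0,b)=0$ because $d_k(0)=1$.

If $k\equiv1\pmod4$, then $h=1$. Apply Lemma 3(a), with $Y=0$, to
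$$D_k(-q)=f_2^{-(k+1)/2}\varphi^{-(3k+1)/2}.$$

If $k\equiv3\pmod8$, then $h=2$ and $v(4\xi)=1$. By (3),
$$D_k(-q)=\psi(q^2)^{-4\xi}\,\varphi^{w+4\xi}\,\bigl(\varphi(-q)/\varphi(q)\bigr)^{-4\xi}.$$
Since $\varphi(-q)/\varphi(q)\equiv1\pmod4$ and $4\xi$ is even, the last factor is congruent to 1 modulo 8. So Lemma 3(b) applies. ∎

*Proof of Theorem D(ii).* Put $r=r_\alpha$, and form $B_N$ from $r$ and $x^{(\alpha)}$. Maximality of $\alpha$ means $e\ne e_\alpha$, so $v(r+e)\in\{0,1\}$. Also
$$24b-k-1=24\cdot4^\alpha(r+e+4j),$$
so $h=2\alpha+3+v(r+e)$. By Lemma 5, $\mu_k^*(b)$ is therefore the valuation of the part of $S_eG_\alpha$ with exponents $\equiv j\pmod{2^{1+v(r+e)}}$.

By Lemma 1 and (4),
$$S_eG_\alpha=G_\alpha(0)\,B_e\,\psi(q^2)^{r+e}\varphi^W(1+Y),\qquad W=w-r-e,\qquad Y=\sum_{i\ge1}\frac{B_{4i+e}}{B_e}z^i.$$
Lemma 3 shows that the entries of the table are

- $v(B_e)+(0,\ v(2W))$, if $r+e$ is odd and $v(Y)>v(2W)$;
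- $v(B_e)+(0,1,1,2)$, if $v(r+e)=1$ and $v(Y)\ge3$.

We check these conditions row by row. Recall that $w\equiv1\pmod{16}$. By (6), $v(Y)\ge4$ whenever $v(B_e)=e$.

*Row 1:* $r=-\frac13$. By (7), $v(B_e)=e$. For $e=0,2$ we have $v(2W)=3,2$ respectively. For $e=1$ we have $v(r+e)=1$.

*Row 2:* $r=\frac23$. For $e=0$ we have $B_0=1$ and $v(r+e)=1$. For $e=1$ we have $v(B_1)=1$ and $v(2W)=2$.

For $e=3$ we have $v(B_3)=4$ and $W\equiv-\frac83\pmod{16}$, so $v(2W)=4$. By (6), Lemma 2 and the first bound in (9), $v(B_7)\ge9$. Also $v(B_N)\ge11$ for $N\ge11$. Hence $v(Y)\ge5$, as required.

*Row 3:* $r=\frac13$. By (7), $v(B_e)=e$. For $e=0,2$ we have $v(2W)=2,3$ respectively. For $e=3$ we have $v(r+e)=1$.

*Row 4:* $r=0$ and $v(w-1)=\nu$. For $N\ge2$, the term $j=0$ of (5) is
$$2^N\binom wN=2^N\frac{w(w-1)}{N(N-1)}\binom{w-2}{N-2}.\tag{14}$$
Its valuation is at least $\nu+N-v(N(N-1))$, with equality for $N=2,3$.

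Suppose that $\ell>\beta$ and that $v(x_j^{(\ell)})\ge\sigma+2j$ for all $j\ge1$. By (8), $x_i^{(\ell+1)}$ is the sum (5) with $N=4i$, $r=0$ and $x=x^{(\ell)}$. So for $i\ge1$,
$$v(x_i^{(\ell+1)})\ge\min\{\nu+4i-v(4i),\ \sigma+4i+1\}\ge\min\{\nu,\sigma+3\}+2i.$$
Admissibility allows $\sigma=1$ at $\ell=\beta+1$. Hence for $\alpha\ge\beta+\nu$ we have $v(x_j^{(\alpha)})\ge\nu+2j$ for all $j\ge1$.

It follows that $B_N$ is congruent to (14) modulo $2^{\nu+N+1}$. This gives the three cases:

- For $e=1$: $v(B_1)=1$, $v(2W)=\nu+1$ and $v(Y)\ge\nu+2$.
- For $e=2$: $v(B_2)=\nu+1$, $v(r+e)=1$ and $v(Y)\ge4$.
- For $e=3$: $v(B_3)=\nu+2$, $v(2W)=2$ and $v(Y)\ge4$.

This verifies every entry. ∎

*Proof of Corollary E.* For $k\equiv7,15\pmod{24}$, Corollary B supplies the congruences. For $k\not\equiv7\pmod8$, Theorem D(i) shows that $\mu_k^*$ is bounded.

It remains to treat $k\equiv23\pmod{24}$, where $\xi$ is a positive integer. We have $\mu_k^*(\xi)\le v(d_k(\xi))<\infty$. For $b\ne\xi$, define $\alpha$ as in Theorem D(ii). If $\alpha\ge\beta+\nu$, then $\lambda_\alpha=\xi$, and the table gives $\mu_k^*(b)\le\kappa(\xi)+\nu+4$.

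For the remaining $b$, the number $h\le2\alpha+4$ is bounded. So $\mu_k^*(b)=\mu_k(h,b)$ takes only finitely many values, and each is finite because $d_k(n)>0$. Thus $\mu_k^*$ is bounded. ∎
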